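\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath}

\def\vertex{\circle*{1.8}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}%
{\noindent{\it Proof. }}{\hfill$\Box$\vspace{2ex}}

\def\longbox#1{\parbox{0.85\textwidth}{#1}}

\begin{document}

\title{Approximating Maximum Weight Stable Set in
$H$-subdivision-free graphs and monadically dependent classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
For every graph $H$, we give a quasi-polynomial time algorithm that
approximates the maximum weight stable set within a factor $n^{o(1)}$
in graphs with no induced subdivision of $H$.  Under the Exponential
Time Hypothesis our ratio is optimal up to a factor
$O(\log\log\log n)$ in the exponent, already when $H$ is a tree on
nine vertices.  The same algorithm achieves ratio $O(n^{\varepsilon})$,
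for every $\varepsilon>0$, in every monadically dependent class, and
ratio $O(n^{1/k+\varepsilon})$ in graphs with no induced cycle of
length $4k$, for $k\ge2$.
\end{abstract}

\section{Introduction}

A set of vertices of a graph $G$ is \emph{stable} if no edge joins two
of them.  The \emph{Maximum Stable Set problem} (MSS) asks for a
largest stable set, and the \emph{Maximum Weight Stable Set problem}
(MWSS) asks for a heaviest one when every vertex has a weight in
$\mathbb{N}$.  We denote the two optima by $\alpha(G)$ and
$\alpha_w(G)$, and the number of vertices of the input graph by $n$.
An algorithm has \emph{ratio} $\rho$ if its output is always within a
factor $\rho$ of the optimum.  In general graphs it is NP-hard to
achieve ratio $n^{1-\varepsilon}$ for MSS, for any $\varepsilon>0$
\cite{Has,Zuc}.

We say that $G$ \emph{contains} $H$ if some induced subgraph of $G$ is
isomorphic to $H$, and that $G$ is \emph{$H$-free} otherwise.  We say
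that $G$ is \emph{$H$-subdivision-free} if it contains no subdivision
of $H$, where $H$ counts as a subdivision of itself.  We write $P_k$,
$C_k$ and $K_k$ for the path, the cycle and the complete graph on $k$
vertices, and $S_{i,j,k}$ for the tree made of three paths of lengths
$i,j,k$ with a common end.  Following Maffray and Pastor~\cite{MP}, a
graph is \emph{special} if each of its components is a path or some
$S_{i,j,k}$.

\begin{itemize}\itemsep0pt
\item
Alekseev \cite{A} showed that MSS is NP-hard in $H$-free graphs unless
$H$ is special.

\item
MWSS is polynomial in $P_6$-free graphs \cite{GKPP}.  Maffray and
Pastor \cite{MP} showed that it is polynomial in bull-free graphs that
are $P_7$-free or $S_{1,2,3}$-free, and asked which other classes can
be handled.

\item
For every special $H$, MWSS in $H$-free graphs has a quasi-polynomial
time approximation scheme \cite{CPPT}, and can even be solved exactly
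in quasi-polynomial time \cite{GL,GLMPPR}.

\item
Bonnet and Chang \cite{BC} gave a quasi-polynomial time approximation
scheme for graphs that exclude a fixed induced minor.

\item
In polynomial time, ratio $n^{\varepsilon}$ can be achieved for string
graphs in which any two curves meet a bounded number of times
\cite{FP}, and for graphs of bounded twin-width given with a
contraction sequence \cite{BBDW}.

\item
Bonnet, Thomass\'e, Tran and Watrigant \cite{BTTW} began a systematic
study of approximation in $H$-free graphs.  They showed that in graphs
of girth $g$ the ratio must be $n^{\Omega(1/g)}$ unless NP $\subseteq$
BPP.
\end{itemize}
If $H$ is special, then $H$-free and $H$-subdivision-free mean the
same thing.  So the classes in the second, third and fourth items are
all $H$-subdivision-free for some $H$, and one may ask how well MWSS
can be solved under this hypothesis alone.  The hypothesis is much
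weaker than excluding an induced minor.  For suitable $H$ it holds for
all line graphs and all graphs of degree at most $3$, and for
everything built from them by substitution.  Our first two theorems
answer the question almost exactly.  Let $S_{2,2,2,2}$ be the tree of
Figure~\ref{fig:spider}.

\begin{theorem}\label{thm:sub}
For every graph $H$ and every $\varepsilon>0$, MWSS in
$H$-subdivision-free graphs can be approximated with ratio
$O(n^{\varepsilon})$ in time $n^{O(\log^2n)}$, and with ratio
$n^{O(\log\log\log n/\log\log n)}$ in time $n^{O(\log^3n)}$.
\end{theorem}

\begin{theorem}\label{thm:low}
Assume the Exponential Time Hypothesis.  There is a constant $b>0$
such that, for every $r\ge1$ and every graph $H$ that contains
$S_{2,2,2,2}$, no algorithm with running time $2^{O((\log n)^r)}$ has
ratio $n^{b/(r\log\log n)}$ for MSS in $H$-subdivision-free graphs.
\end{theorem}

\begin{figure}[ht]
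\unitlength=0.08cm
\thicklines
\begin{center}
\begin{picture}(28,28)
\multiput(0,14)(7,0){5}{\vertex}
\multiput(14,0)(0,7){5}{\vertex}
\put(0,14){\line(1,0){28}}
\put(14,0){\line(0,1){28}}
\end{picture}
\end{center}
\caption{The tree $S_{2,2,2,2}$.}
\label{fig:spider}
\end{figure}

The algorithm also applies to the \emph{monadically dependent} classes
(defined in Section~\ref{sec:dep}).  They include all nowhere dense
classes and all classes of bounded twin-width.  Here we obtain a
dichotomy for all hereditary classes.  It concerns stable sets in any
graph that is defined from the input by first-order formulas, so it
covers cliques and distance-$d$ stable sets, for example.

\begin{theorem}\label{thm:dep}
Let $\mathcal{C}$ be a hereditary class of graphs.
\begin{itemize}\itemsep0pt
\item[\rm(a)]
Suppose that $\mathcal{C}$ is monadically dependent, and fix a
first-order interpretation $\mathsf{I}$ and $\varepsilon>0$.  Given
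$G\in\mathcal{C}$, in time $n^{O(\log^2n)}$ one can find a stable set
of $\mathsf{I}(G)$ of size at least
$\alpha(\mathsf{I}(G))^{1-\varepsilon}$, and approximate MWSS in
$\mathsf{I}(G)$ with ratio $O(n^{\varepsilon})$.
\item[\rm(b)]
Otherwise there is a first-order interpretation $\mathsf{I}$ such
that, for every $\varepsilon>0$, no quasi-polynomial time algorithm
finds a stable set of $\mathsf{I}(G)$ of size at least
$\alpha(\mathsf{I}(G))^{\varepsilon}$ for all $G\in\mathcal{C}$,
unless every problem in NP can be solved in quasi-polynomial time.
\end{itemize}
\end{theorem}

For a single forbidden cycle we obtain the following.  The exponent is
of the same order as in the lower bound of \cite{BTTW}, which holds
even when all shorter cycles are forbidden too.

\begin{theorem}\label{thm:cyc}
For all $k\ge2$ and $\varepsilon>0$, MWSS in $C_{4k}$-free graphs can
be approximated with ratio $O(n^{1/k+\varepsilon})$ in time
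$n^{O(\log^2n)}$.
\end{theorem}

All three upper bounds come from one statement.  For a graph $F$, let
$F^{(1)}$ be obtained from $F$ by subdividing every edge exactly once.
For $c\ge1$ and $0\le\delta\le1$, let us call a graph $G$
\emph{$(c,\delta)$-lean} if every graph $F$ such that $G$ contains
$F^{(1)}$ has at most $c|V(F)|^{1+\delta}$ edges.  This property
passes to induced subgraphs, and it depends only on the bipartite
induced subgraphs of $G$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given a graph $G$ and an
integer $K\ge2$, runs in time $n^{O(K\log^2n)}$ and has the following
property.  If $G$ is $(c,\delta)$-lean and
\[
\eta=\frac{\log(10^4\,c\log^2K)}{\log K},
\]
then it returns a stable set of size at least
$\alpha(G)^{1-\delta-\eta}$.  Within the same time bound, MWSS can be
approximated in such a graph with ratio
$O(\alpha(G)^{\delta+\eta}\log n)$.
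\end{theorem}
The algorithm does not need to know $c$ or $\delta$, and it needs no
representation or decomposition of $G$.

In Section~\ref{sec:struct} we study the edges between two stable sets
of a lean graph.  Section~\ref{sec:lean} gives the algorithm and
proves Theorem~\ref{thm:main}.  Section~\ref{sec:sub} proves
Theorems~\ref{thm:sub}, \ref{thm:low} and~\ref{thm:cyc}, and
Section~\ref{sec:dep} proves Theorem~\ref{thm:dep}.  We end the
present section with some notation and with the origins of the method.

\medskip

For $X\subseteq V(G)$, let $N(X)$ be the set of vertices that have a
neighbor in $X$, and for $J\subseteq V(G)$ let $N_J(X)=N(X)\cap J$.
The subgraph induced by $X$ is denoted by $G[X]$.  If $p$ is a
function on the vertices of $X$, then $p(X)$ is the sum of its values.
We use $\log$ for the logarithm in base $2$, and we assume $n\ge2$.  A
\emph{homogeneous set} is a set $X$ such that each vertex outside $X$
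is adjacent to all of $X$ or to none of it.  A graph is \emph{prime}
if its only homogeneous sets with two or more vertices are equal to
the whole vertex set.  A class is \emph{hereditary} if it is closed
under taking induced subgraphs.

\medskip

Our algorithm is a recursive local search.  Analysing local search
through the bipartite graph between the current solution and an
optimal one is a well-known method \cite{CH,MR,BTTW}.  Guessing a few
vertices of the optimum, so as to remove every vertex that sees a
large part of it, is taken from \cite{CPPT}.  The graph $D(R)$ of
Section~\ref{sec:struct} is known as a Delaunay graph (see \cite{KS}),
and our use of a random order follows Clarkson and Shor~\cite{CS}.
What we add is a recursion, with prices on the vertices of the current
solution, that finds improvements of unbounded size, together with
Lemma~\ref{lem:expand}, which shows that the recursion loses little at
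each level.  No separator theorem is used.

\section{Structural description}
\label{sec:struct}

Throughout this section, $G$ is a $(c,\delta)$-lean graph, $A$ and $J$
are disjoint stable sets of $G$, and $p$ assigns a non-negative
\emph{price} to every vertex of $J$.  Our aim is to show that if every
small subset of $A$ has an expensive neighborhood in $J$, then $J$
itself is expensive.

For $R\subseteq J$, let $D(R)$ be the graph with vertex set $R$ in
which two distinct vertices $u,v$ are adjacent when some vertex of $A$
has neighborhood exactly $\{u,v\}$ in $R$.

\begin{lemma}\label{lem:del}
For every $R\subseteq J$, the graph $D(R)$ has at most
$c|R|^{1+\delta}$ edges.
\end{lemma}
\begin{proof}
For each edge $uv$ of $D(R)$, choose a vertex of $A$ whose
neighborhood in $R$ is $\{u,v\}$.  The chosen vertices are distinct.
Since $A$ and $R$ are stable, these vertices together with $R$ induce
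$D(R)^{(1)}$.
\end{proof}

\begin{lemma}\label{lem:scale}
Let $0<\gamma<1$ and $d>0$, and let $Q\subseteq J$ have $q\ge1$
vertices.  Suppose that:
\begin{itemize}\itemsep0pt
\item every vertex of $A$ has a neighbor in $Q$;
\item every vertex of $J$ has at most $d$ neighbors in $A$;
\item $p(N_J(A'))\ge|A'|^{1-\gamma}$ for every $A'\subseteq A$ with
$|A'|\le d$.
\end{itemize}
Then $|A|\le 28\,c\,d^{\gamma}q^{\delta}\log(4q)\,p(J)$.
\end{lemma}
\begin{proof}
We may assume that $A\neq\emptyset$.  Then $d\ge1$, and the third
hypothesis, applied to a single vertex, gives $p(J)>0$.  Let $\nu$ be
the probability distribution on $J$ that is the average of $p/p(J)$
and the uniform distribution on $Q$.  Choose $v_1,\ldots,v_{2q}$
independently according to $\nu$.  Let $Y_t$ be the set of vertices of
$A$ that are adjacent to $v_t$ and to none of $v_1,\ldots,v_{t-1}$.
The sets $Y_t$ are pairwise disjoint.  Every vertex of $A$ has a
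neighbor in $Q$, so it lies in some $Y_t$ with probability at least
$1-(1-\frac1{2q})^{2q}\ge\frac12$.  Moreover $|Y_t|\le d$, and so
\[
|Y_t|\le d^{\gamma}|Y_t|^{1-\gamma}\le d^{\gamma}p(N_J(Y_t))
\le 2d^{\gamma}p(J)\,\nu(N_J(Y_t)).
\]
Summing over $t$ and taking expectations, we get
\begin{equation}\label{cover}
|A|\le 4d^{\gamma}p(J)\sum_{t=1}^{2q}\mathbb{E}\,\nu(N_J(Y_t)).
\end{equation}
Choose one more vertex $u$ according to $\nu$, independently of the
others.  Then $\mathbb{E}\,\nu(N_J(Y_t))$ is the probability that $u$
has a neighbor in $Y_t$.  We claim that:
\begin{equation}\label{back}
\longbox{The probability that $u\neq v_t$ and $u$ has a neighbor in
$Y_t$ is at most $2c(t+1)^{\delta}/t$.}
\end{equation}
Proof: Consider the sequence $v_1,\ldots,v_t,u$, and let $R$ be the
set of its terms.  Call a pair of positions \emph{linked} if the two
terms in these positions each occur only once in the sequence and are
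adjacent in $D(R)$.  Distinct linked pairs give distinct edges of
$D(R)$.  So, by Lemma~\ref{lem:del}, at most $c(t+1)^{1+\delta}$ pairs
are linked.  The terms are independent and identically distributed, so
all $\binom{t+1}{2}$ pairs of positions are equally likely to be
linked.  Hence each is linked with probability at most
$2c(t+1)^{\delta}/t$.  Now suppose that $u\neq v_t$ and that $u$ has a
neighbor $a\in Y_t$.  Since $a$ is adjacent to none of
$v_1,\ldots,v_{t-1}$, neither $u$ nor $v_t$ occurs among these terms,
and the neighborhood of $a$ in $R$ is $\{u,v_t\}$.  So the last two
positions are linked.  This proves (\ref{back}).

\medskip

In every outcome, at most one index $t$ satisfies both $u=v_t$ and
$Y_t\neq\emptyset$.  By (\ref{back}), the sum in (\ref{cover}) is
therefore at most
\[
1+2c(3q)^{\delta}\sum_{t=1}^{2q}\frac1t
\le 1+6cq^{\delta}\log(4q)\le 7cq^{\delta}\log(4q),
\]
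and the lemma follows.
\end{proof}

We now apply Lemma~\ref{lem:scale} at all scales.  A small scale needs
a large set $Q$, but it also has a small $d$.  When $\gamma>\delta$
the second effect is the stronger one, so the bound does not depend on
the number of scales.

\begin{lemma}\label{lem:expand}
Let $K\ge2$, let $\eta$ be as in Theorem~\ref{thm:main}, and assume
that $\gamma=\delta+\eta$ is less than $1$.  Let $m=|A|$, and suppose
that:
\begin{itemize}\itemsep0pt
\item $m\ge K$;
\item every vertex of $J$ has at most $m/K$ neighbors in $A$;
\item $p(N_J(A'))\ge|A'|^{1-\gamma}$ for every $A'\subseteq A$ with
$|A'|\le m/K$.
\end{itemize}
Then $p(J)\ge14\,m^{1-\gamma}$.
\end{lemma}
\begin{proof}
For $s\ge0$ let $k_s=2^sK$.  We construct sets $A=U_0\supseteq
U_1\supseteq\cdots$ such that every vertex of $J$ has at most $m/k_s$
neighbors in $U_s$.  Given $U_s$, start with $Q_s=\emptyset$.  As long
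as some vertex of $J$ has more than $m/(2k_s)$ neighbors in what
remains of $U_s$, add it to $Q_s$ and remove these neighbors.  Let
$U_{s+1}$ be the set that remains at the end, and let
$A_s=U_s\setminus U_{s+1}$.  Then $|Q_s|<2k_s$, and every vertex of
$A_s$ has a neighbor in $Q_s$.

Since $m/K\ge1$, the third hypothesis implies that every vertex of $A$
has a neighbor in $J$.  Hence $U_s=\emptyset$ as soon as $m/k_s<1$,
and $A$ is the union of the sets $A_s$.  If $A_s\neq\emptyset$, we
apply Lemma~\ref{lem:scale} to $A_s$ and $Q_s$ with $d=m/k_s$, and we
obtain
\[
|A_s|\le 28\,c\,(m/k_s)^{\gamma}(2k_s)^{\delta}\log(8k_s)\,p(J)
\le 56\,c\,m^{\gamma}\,k_s^{-\eta}\log(8k_s)\,p(J).
\]
It remains to add up these bounds.  We have
$K^{\eta}=10^4c\log^2K\ge2$, so $1/\eta\le\log K$.  As $0<\eta<1$, we
have $1-2^{-\eta}\ge\eta/2$.  Consequently
\[
\sum_{s\ge0}2^{-s\eta}\le2\log K
\qquad\mbox{and}\qquad
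\sum_{s\ge0}s\,2^{-s\eta}\le4\log^2K.
\]
Since $\log(8k_s)\le4\log K+s$, it follows that
\[
\sum_{s\ge0}k_s^{-\eta}\log(8k_s)\le12\,K^{-\eta}\log^2K
=\frac{12}{10^4c}.
\]
So $m\le0.0672\,m^{\gamma}p(J)$, which gives the result.
\end{proof}

The second hypothesis of Lemma~\ref{lem:expand} will be enforced by
the following standard fact (see \cite{CPPT}), which holds in any
graph.

\begin{lemma}\label{lem:heavy}
Let $A$ be a non-empty stable set and let $K\ge2$.  There is a set
$X\subseteq A$ with $|X|\le\lceil2K\ln n\rceil$ such that every vertex
with more than $|A|/(2K)$ neighbors in $A$ has a neighbor in $X$.
\end{lemma}
\begin{proof}
Form $X$ by drawing $\lceil2K\ln n\rceil$ vertices of $A$ uniformly
and independently.  A vertex with more than $|A|/(2K)$ neighbors in
$A$ has no neighbor in $X$ with probability less than
$(1-\frac1{2K})^{2K\ln n}\le1/n$.  So some outcome suits all such
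vertices.
\end{proof}

\section{$(c,\delta)$-lean graphs}
\label{sec:lean}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
\setcounter{equation}{0}%
Let $G$ and $K$ be given.  An \emph{instance} is a triple $(W,J,p)$
where $J$ is a stable set of $G$, $W\subseteq V(G)\setminus J$, and
$p$ assigns a positive integer price to each vertex of $J$.  A set $B$
is \emph{profitable} for $(W,J,p)$ if it is a stable subset of $W$ and
\[
|B|>p(N_J(B)).
\]
In particular a profitable set is not empty.  For every $i\ge1$ we
define a procedure $\mathrm{Search}_i$, which takes an instance
$(W,J,p)$ and either returns a profitable set or fails.

\medskip

\noindent\textbf{(I)} If some set of at most $2K$ vertices is
profitable, return it.  Otherwise, fail if $i=1$, and go to (II) if
$i\ge2$.

\medskip

\noindent\textbf{(II)} For every stable set $X\subseteq W$ with
$|X|\le\lceil2K\ln n\rceil$, do the following.
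\begin{itemize}\itemsep0pt
\item[(a)]
Set $J_0=J\setminus N(X)$ and $B=\emptyset$.
\item[(b)]
Call $\mathrm{Search}_{i-1}$ on $(W\setminus(N(X)\cup B),\,J_0\cup
B,\,p')$, where $p'(v)=2p(v)$ for $v\in J_0$ and $p'(v)=2$ for $v\in
B$.  If it returns a set $C$, replace $J_0$ by $J_0\setminus N(C)$ and
$B$ by $(B\setminus N(C))\cup C$, and repeat (b).  If it fails, go to
(c).
\item[(c)]
If $B$ is profitable for $(W,J,p)$, return it.
\end{itemize}

\noindent\textbf{(III)} If no choice of $X$ has returned a set, fail.

\medskip

Throughout (b), the set $J_0\cup B$ is stable and disjoint from
$N(X)$, and $B\subseteq W$.  So the recursive calls are made on
instances.  The idea is to give up the vertices of $N_J(X)$ in advance
and to recover their price through many smaller improvements.  The
doubled prices ensure that an unsuccessful attempt adds few vertices.
More precisely:
\begin{equation}\label{drift}
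\longbox{For each $X$, Step~(b) makes at most $n+1$ calls.  If the
final set $B$ is not profitable for $(W,J,p)$, then
$|B|\le2p(N_J(X))$.}
\end{equation}
Proof: Suppose that a call returns $C$.  Then $C$ is disjoint from
$B$, and
\[
|C|>2p(J_0\cap N(C))+2|B\cap N(C)|.
\]
The update increases $|B|$ by $|C|-|B\cap N(C)|$.  This number is
positive, so there are at most $n$ updates.  It is also larger than
twice the $p$-price of the vertices that leave $J_0$.  Hence, if $Z$
is the set of all vertices that have left $J_0$ during Step~(b), we
have $p(Z)\le|B|/2$ at the end.  Since $J_0\cup B$ is stable,
$N_J(B)\subseteq N_J(X)\cup Z$.  So if $B$ is not profitable, then
$|B|\le p(N_J(X))+|B|/2$.  This proves (\ref{drift}).

\medskip

Now assume that $G$ is $(c,\delta)$-lean, let $\gamma=\delta+\eta$,
and suppose for the moment that $\gamma<1$.  We claim that:
\begin{equation}\label{fail}
\longbox{If $\mathrm{Search}_i$ fails on an instance $(W,J,p)$, then
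every stable set $A\subseteq W$ with $|A|\le K^i$ satisfies
$p(N_J(A))\ge|A|^{1-\gamma}$.}
\end{equation}
Proof: We use induction on $i$.  If $|A|\le2K$, then by (I) the set
$A$ is not profitable, so $p(N_J(A))\ge|A|\ge|A|^{1-\gamma}$.  This
covers the case $i=1$.  So let $i\ge2$ and $2K<|A|\le K^i$.  Put
$\pi=p(N_J(A))$, and suppose for a contradiction that
$\pi<|A|^{1-\gamma}$.

Let $X\subseteq A$ be given by Lemma~\ref{lem:heavy}.  This set is
tried in (II).  Let $J_0$, $B$ and $p'$ be as in the last call of
Step~(b) for this $X$, which is the call that fails.  The set $B$ is
not profitable for $(W,J,p)$, and $N_J(X)\subseteq N_J(A)$.  By
(\ref{drift}),
\[
|B|\le2p(N_J(X))\le2\pi<2|A|^{1-\gamma}\le|A|/2,
\]
where the last step uses $|A|^{\gamma}\ge K^{\eta}\ge4$.  Let
\[
A^*=A\setminus B,\qquad m=|A^*|,\qquad J^*=N_{J_0\cup B}(A^*).
\]
Then $A^*$ and $J^*$ are disjoint stable sets.  We check that, with
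the prices $p'$, they satisfy the three hypotheses of
Lemma~\ref{lem:expand}.

First, $m\ge|A|/2>K$.  Second, no vertex of $J_0\cup B$ has a neighbor
in $X$.  By the choice of $X$, every vertex of $J^*$ therefore has at
most $|A|/(2K)\le m/K$ neighbors in $A$.  Third, since $A$ is stable
and includes $X$, we have $A^*\subseteq W\setminus(N(X)\cup B)$.  If
$A'\subseteq A^*$ and $|A'|\le m/K$, then $|A'|\le K^{i-1}$.  The
induction hypothesis, applied to the call that failed, gives
$p'(N_{J^*}(A'))=p'(N_{J_0\cup B}(A'))\ge|A'|^{1-\gamma}$.

So Lemma~\ref{lem:expand} gives $p'(J^*)\ge14\,m^{1-\gamma}$.  On the
other hand, $J^*\subseteq(N_J(A)\setminus N_J(X))\cup B$.  Using
(\ref{drift}) once more, we get
\[
p'(J^*)\le2\bigl(\pi-p(N_J(X))\bigr)+2|B|
\le2\pi+2p(N_J(X))\le4\pi<4(2m)^{1-\gamma}\le8\,m^{1-\gamma},
\]
a contradiction.  This proves (\ref{fail}).

\medskip

We can now give the algorithm for MSS.  Let $L=\lceil\log n/\log
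K\rceil$, and start with $J=\emptyset$.  Call $\mathrm{Search}_L$ on
$(V(G)\setminus J,J,p)$, where all prices are $1$.  If it returns a
set $B$, replace $J$ by the larger stable set $(J\setminus N(B))\cup
B$ and repeat.  When it fails, output $J$.

The output is not empty, because a single vertex is profitable when
$J=\emptyset$.  This is enough if $\gamma\ge1$, so let $\gamma<1$.
Let $I$ be a maximum stable set of $G$, and let $A=I\setminus J$.  We
have $|A|\le n\le K^L$, and $N_J(A)$ is disjoint from $I\cap J$.  By
(\ref{fail}),
\[
|J|\ge|N_J(A)|+|I\cap J|\ge|A|^{1-\gamma}+|I\cap J|
\ge\alpha(G)^{1-\gamma}.
\]

For MWSS, let $w^*$ be the largest weight, which we may assume to be
positive.  Delete all vertices of weight less than $w^*/(2n)$.  This
decreases the optimum by at most $w^*/2\le\alpha_w(G)/2$.  Split the
remaining vertices into $O(\log n)$ classes, in each of which the
weights differ by a factor of at most $2$.  Run the algorithm for MSS
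on each class, and output the heaviest of the sets found.  Some class
$Y$ satisfies $\alpha_w(G[Y])\ge\alpha_w(G)/O(\log n)$.  The set found
in $Y$ has at least $\alpha(G[Y])/\alpha(G)^{\gamma}$ vertices, so its
weight is at least $\alpha_w(G[Y])/(2\alpha(G)^{\gamma})$.

\medskip

Finally we bound the running time.  There are at most $n+1$ calls to
$\mathrm{Search}_L$ for each class.  By (\ref{drift}), one execution
of $\mathrm{Search}_i$ makes $n^{O(K\log n)}$ calls to
$\mathrm{Search}_{i-1}$, and the rest of its work is bounded in the
same way.  All prices are at most $2^L$.  The total time is
$n^{O(KL\log n)}$, which is $n^{O(K\log^2n)}$.  Theorem~\ref{thm:main}
follows. \hfill$\Box$

\section{$H$-subdivision-free graphs}
\label{sec:sub}

We use the following simple observation: if $F'$ is a subgraph of $F$,
induced or not, then $F'^{(1)}$ is an induced subgraph of $F^{(1)}$.
We also need two results from extremal graph theory.

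\begin{theorem}[\cite{BT,KSz}]\label{thm:top}
There is a constant $c_0\ge1$ such that, for every $h\ge1$, every
graph with $t$ vertices and more than $c_0h^2t$ edges has a subgraph
that is a subdivision of $K_h$.
\end{theorem}

\begin{theorem}[\cite{BS}]\label{thm:BS}
For every $k\ge2$, every graph with $t$ vertices and more than
$100k\,t^{1+1/k}$ edges has a subgraph isomorphic to $C_{2k}$.
\end{theorem}

\noindent{\bf Proof of Theorem~\ref{thm:sub}.} Let $h=|V(H)|$ and let
$G$ be $H$-subdivision-free.  Suppose that $G$ contains $F^{(1)}$ for
some graph $F$ with more than $c_0h^2|V(F)|$ edges.  By
Theorem~\ref{thm:top}, some subgraph $F'$ of $F$ is a subdivision of
$H$.  Then $F'^{(1)}$ is a subdivision of $H$ that is contained in
$G$, a contradiction.  So $G$ is $(c_0h^2,0)$-lean, and
Theorem~\ref{thm:main} applies with $\delta=0$ and $\eta=O(\log\log
K/\log K)$ for large $K$.  For the first statement, take for $K$ a
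constant such that $\eta\le\varepsilon/2$.  For the second, take
$K=\max\{2,\lceil\log n\rceil\}$.  In both cases the extra factor
$\log n$ is absorbed by the stated ratio. \hfill$\Box$

\bigskip

\noindent{\bf Proof of Theorem~\ref{thm:cyc}.} We have
$C_{2k}^{(1)}=C_{4k}$.  So if a $C_{4k}$-free graph contains
$F^{(1)}$, then no subgraph of $F$ is isomorphic to $C_{2k}$.  By
Theorem~\ref{thm:BS}, every $C_{4k}$-free graph is $(100k,1/k)$-lean.
Apply Theorem~\ref{thm:main} with a constant $K$ such that
$\eta\le\varepsilon/2$. \hfill$\Box$

\bigskip

The lower bound uses the classical method of amplifying a gap by
repeated substitution.  Recall that the Exponential Time Hypothesis
\cite{IP} states that, for some $s>0$, satisfiability of $3$-CNF
formulas with $t$ variables cannot be decided in time $O(2^{st})$.

\medskip

\noindent{\bf Proof of Theorem~\ref{thm:low}.}
\setcounter{equation}{0}%
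By the PCP theorem \cite{ALMSS} and the reductions in \cite{AK}, there
are a constant $\beta>1$ and a polynomial time algorithm that turns a
$3$-CNF formula into a graph $G_1$ of maximum degree at most $3$ and
an integer $k\ge1$, such that $\alpha(G_1)\ge k$ if the formula is
satisfiable and $\alpha(G_1)\le k/\beta$ otherwise.  Let
$n_1=|V(G_1)|$, which we may assume to be large.  As $n_1$ is
polynomial in the number of variables, the hypothesis gives a constant
$\sigma>0$ such that the two cases cannot be distinguished in time
$2^{O(n_1^{\sigma})}$.  Let $b=\frac13\sigma\log\beta$.

For $i\ge1$, let $G_{i+1}$ be obtained from $G_1$ by replacing every
vertex with a copy of $G_i$, and joining two copies by all possible
edges when the corresponding vertices of $G_1$ are adjacent.  Then
$G_i$ has $n_1^i$ vertices and $\alpha(G_i)=\alpha(G_1)^i$.  We claim
that:
\begin{equation}\label{power}
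\mbox{Every $G_i$ is $H$-subdivision-free.}
\end{equation}
Proof: Every subdivision of $H$ contains $S_{2,2,2,2}$, so it suffices
to show that $G_i$ is $S_{2,2,2,2}$-free.  This holds for $i=1$
because of the degrees.  Suppose that it holds for $G_i$, and that
some set $S$ induces $S_{2,2,2,2}$ in $G_{i+1}$.  Each copy of $G_i$
meets $S$ in a homogeneous set of $G_{i+1}[S]$.  The tree
$S_{2,2,2,2}$ is prime, so $S$ either lies in one copy or has at most
one vertex in each copy.  Hence $G_i$ or $G_1$ contains $S_{2,2,2,2}$,
a contradiction.  This proves (\ref{power}).

\medskip

Now suppose that there is an algorithm as in the statement, for some
$r\ge1$.  Let $\ell=\lceil n_1^{\sigma/(2r)}\rceil$, and run the
algorithm on $G_\ell$, which has $n=n_1^{\ell}$ vertices.  We have
$(\log n)^r=(\ell\log n_1)^r=O(n_1^{\sigma})$.  So building $G_\ell$
and running the algorithm take time $2^{O(n_1^{\sigma})}$.  Moreover
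$\log\log n\ge\log\ell\ge\frac{\sigma}{2r}\log n_1$, and hence
\[
n^{b/(r\log\log n)}\le n^{2b/(\sigma\log n_1)}
=\beta^{2\ell/3}<\beta^{\ell}.
\]
It follows that the output has more than $(k/\beta)^{\ell}$ vertices
if $\alpha(G_1)\ge k$, while it has at most $(k/\beta)^{\ell}$
vertices if $\alpha(G_1)\le k/\beta$.  This contradicts the choice of
$\sigma$. \hfill$\Box$

\section{Monadically dependent classes}
\label{sec:dep}

A \emph{first-order interpretation} $\mathsf{I}$ consists of two
first-order formulas $\psi(x)$ and $\varphi(x,y)$ in the language of
graphs.  The graph $\mathsf{I}(G)$ has as vertices the vertices of $G$
that satisfy $\psi$, and two distinct vertices $u,v$ are adjacent in
it when $\varphi(u,v)$ or $\varphi(v,u)$ holds in $G$.  For fixed
$\mathsf{I}$ it can be computed in polynomial time.  A
\emph{transduction} is defined in the same way, except that the
formulas may also refer to finitely many subsets of $V(G)$, which are
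chosen arbitrarily.  A class $\mathcal{C}$ is \emph{monadically
dependent} if no transduction produces all graphs from the members of
$\mathcal{C}$.  Transductions can be composed, so any class produced
by a transduction from a monadically dependent class is monadically
dependent.

The first result that we need combines two theorems: a monadically
dependent class that is closed under subgraphs is nowhere dense
\cite{AA}, and nowhere dense classes have an almost linear number of
edges \cite{NO}.

\begin{theorem}[\cite{AA,NO}]\label{thm:nd}
Let $\mathcal{D}$ be a monadically dependent class that is closed
under taking subgraphs.  For every $\delta>0$ there is $c\ge1$ such
that every graph in $\mathcal{D}$ with $t$ vertices has at most
$ct^{1+\delta}$ edges.
\end{theorem}

\begin{theorem}[\cite{DMT}]\label{thm:DMT}
Let $\mathcal{C}$ be a hereditary class that is not monadically
dependent.  There are a first-order interpretation $\mathsf{I}$ and a
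polynomial time algorithm that, given any graph $F$, computes a graph
$G\in\mathcal{C}$ with $\mathsf{I}(G)=F$.
\end{theorem}

\noindent{\bf Proof of Theorem~\ref{thm:dep}.} For (a), we may assume
that $\varepsilon\le1$.  The class
$\mathcal{C}'=\{\mathsf{I}(G)\mid G\in\mathcal{C}\}$ is monadically
dependent.  Let $\mathcal{D}$ be the class of all graphs $F$ such that
some member of $\mathcal{C}'$ contains $F^{(1)}$.  By the observation
that opens Section~\ref{sec:sub}, $\mathcal{D}$ is closed under taking
subgraphs.  It is also produced from $\mathcal{C}'$ by a transduction:
given a copy of $F^{(1)}$, choose the set $R$ of its original vertices
and the set $A$ of its subdividing vertices, keep the vertices of $R$,
and make two of them adjacent when they have a common neighbor in $A$.
So $\mathcal{D}$ is monadically dependent.  By Theorem~\ref{thm:nd},
there is $c\ge1$ such that every graph in $\mathcal{C}'$ is
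$(c,\varepsilon/3)$-lean.  Now compute $\mathsf{I}(G)$ and apply
Theorem~\ref{thm:main} to it, with a constant $K$ such that
$\eta\le\varepsilon/3$.

For (b), let $\mathsf{I}$ be as in Theorem~\ref{thm:DMT}, and suppose
that there is an algorithm as in the statement for some
$0<\varepsilon<1$.  Given an arbitrary graph $F$, compute
$G\in\mathcal{C}$ with $\mathsf{I}(G)=F$ and run the algorithm on $G$.
In quasi-polynomial time we obtain a stable set of $F$ of size at
least $\alpha(F)^{\varepsilon}\ge\alpha(F)/|V(F)|^{1-\varepsilon}$.
Achieving this ratio in all graphs is NP-hard \cite{Zuc}.
\hfill$\Box$

\section{Concluding remarks}

Theorem~\ref{thm:main} gives a trade-off between time and accuracy.
For instance, with $K=\lceil n^{\varepsilon}\rceil$ it achieves ratio
$(\log n)^{O(1/\varepsilon)}$ in $H$-subdivision-free graphs in time
$2^{O(n^{\varepsilon}\log^3n)}$.  The usual greedy argument for set
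cover also turns it into an algorithm for the chromatic number of
$(c,\delta)$-lean graphs, with ratio $O(n^{\delta+\eta}\log n)$.

Our algorithms are approximate, and they are not polynomial.  We do
not know whether ratio $n^{\varepsilon}$ can be reached in polynomial
time in every $H$-subdivision-free class or in every monadically
dependent class.  Theorem~\ref{thm:low} does not rule this out.  We
also do not know whether the factor $\log\log\log n$ in
Theorem~\ref{thm:sub} can be removed, which would make
Theorems~\ref{thm:sub} and~\ref{thm:low} match.  Finally,
Theorem~\ref{thm:cyc} says nothing about cycles of length $4k+2$,
because the graphs $F^{(1)}$ with $F$ complete bipartite contain no
such cycle.  It would be interesting to know whether a similar bound
holds for them.

\begin{thebibliography}{99}
\small

\bibitem{AA}
H.~Adler and I.~Adler.
Interpreting nowhere dense graph classes as a classical notion of
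model theory.
\emph{European J. Combin.} 36 (2014), 322--330.

\bibitem{A}
V.~E. Alekseev.
The effect of local constraints on the complexity of determination of
the graph independence number.
\emph{Combinatorial-Algebraic Methods in Applied Mathematics} (1982),
3--13 (in Russian).

\bibitem{AK}
P.~Alimonti and V.~Kann.
Some APX-completeness results for cubic graphs.
\emph{Theoret. Comput. Sci.} 237 (2000), 123--134.

\bibitem{ALMSS}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan and M.~Szegedy.
Proof verification and the hardness of approximation problems.
\emph{J. ACM} 45 (1998), 501--555.

\bibitem{BBDW}
P.~Berg\'e, \'E.~Bonnet, H.~D\'epr\'es and R.~Watrigant.
Approximating highly inapproximable problems on graphs of bounded
twin-width.
\emph{Proc. STACS 2023}.

\bibitem{BT}
B.~Bollob\'as and A.~Thomason.
Proof of a conjecture of Mader, Erd\H{o}s and Hajnal on topological
complete subgraphs.
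\emph{European J. Combin.} 19 (1998), 883--887.

\bibitem{BS}
J.~A. Bondy and M.~Simonovits.
Cycles of even length in graphs.
\emph{J. Combin. Theory Ser. B} 16 (1974), 97--105.

\bibitem{BC}
\'E.~Bonnet and Y.~Chang.
QPTAS for Max Weight Independent Set in graphs with strongly
edge-sublinear separators.
arXiv:2610.16025, 2026.

\bibitem{BTTW}
\'E.~Bonnet, S.~Thomass\'e, X.~T. Tran and R.~Watrigant.
An algorithmic weakening of the Erd\H{o}s--Hajnal conjecture.
\emph{Proc. ESA 2020}; arXiv:2004.12166.

\bibitem{CH}
T.~M. Chan and S.~Har-Peled.
Approximation algorithms for maximum independent set of pseudo-disks.
\emph{Discrete Comput. Geom.} 48 (2012), 373--392.

\bibitem{CPPT}
M.~Chudnovsky, M.~Pilipczuk, M.~Pilipczuk and S.~Thomass\'e.
Quasi-polynomial time approximation schemes for the Maximum Weight
Independent Set problem in $H$-free graphs.
\emph{Proc. SODA 2020}; arXiv:1907.04585.

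\bibitem{CS}
K.~L. Clarkson and P.~W. Shor.
Applications of random sampling in computational geometry, II.
\emph{Discrete Comput. Geom.} 4 (1989), 387--421.

\bibitem{DMT}
J.~Dreier, N.~M\"ahlmann and S.~Toru\'nczyk.
Flip-breakability: a combinatorial dichotomy for monadically dependent
graph classes.
\emph{Proc. STOC 2024}.

\bibitem{FP}
J.~Fox and J.~Pach.
Computing the independence number of intersection graphs.
\emph{Proc. SODA 2011}.

\bibitem{GL}
P.~Gartland and D.~Lokshtanov.
Independent set on $P_k$-free graphs in quasi-polynomial time.
\emph{Proc. FOCS 2020}.

\bibitem{GLMPPR}
P.~Gartland, D.~Lokshtanov, T.~Masa\v{r}\'{\i}k, M.~Pilipczuk,
M.~Pilipczuk and P.~Rz\k{a}\.zewski.
Maximum weight independent set in graphs with no long claws in
quasi-polynomial time.
\emph{Proc. STOC 2024}.

\bibitem{GKPP}
A.~Grzesik, T.~Klimo\v{s}ov\'a, M.~Pilipczuk and M.~Pilipczuk.
Polynomial-time algorithm for maximum weight independent set on
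$P_6$-free graphs.
\emph{ACM Trans. Algorithms} 18 (2022), 4:1--4:57.

\bibitem{Has}
J.~H{\aa}stad.
Clique is hard to approximate within $n^{1-\varepsilon}$.
\emph{Acta Math.} 182 (1999), 105--142.

\bibitem{IP}
R.~Impagliazzo and R.~Paturi.
On the complexity of $k$-SAT.
\emph{J. Comput. System Sci.} 62 (2001), 367--375.

\bibitem{KS}
C.~Keller and S.~Smorodinsky.
Zarankiewicz's problem via $\epsilon$-$t$-nets.
\emph{Proc. SoCG 2024}.

\bibitem{KSz}
J.~Koml\'os and E.~Szemer\'edi.
Topological cliques in graphs II.
\emph{Combin. Probab. Comput.} 5 (1996), 79--90.

\bibitem{MP}
F.~Maffray and L.~Pastor.
Maximum Weight Stable Set in ($P_7$, bull)-free graphs and
($S_{1,2,3}$, bull)-free graphs.
arXiv:1611.09663, 2016.

\bibitem{MR}
N.~H. Mustafa and S.~Ray.
Improved results on geometric hitting set problems.
\emph{Discrete Comput. Geom.} 44 (2010), 883--895.

\bibitem{NO}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez.
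On nowhere dense graphs.
\emph{European J. Combin.} 32 (2011), 600--617.

\bibitem{Zuc}
D.~Zuckerman.
Linear degree extractors and the inapproximability of Max Clique and
Chromatic Number.
\emph{Theory Comput.} 3 (2007), 103--128.

\end{thebibliography}

\end{document}
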